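\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\title{Upper bounds for average kissing numbers in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average kissing number $\kappa_n$ is the supremum of the average degrees of contact graphs of finite packings of balls, of arbitrary radii, in $\R^n$. Above dimension $30$, it has only been bounded by twice the kissing number. We prove that $\kappa_n\le(1+\frac3{n+1})L_n$ for all $n\ge3$, where $L_n$ is Levenshtein's bound for the kissing number. We also prove that $\kappa_n\le(2e/\pi-c)^{n/2}$ for some $c>0$ and all large $n$. This is exponentially smaller than the optimal Delsarte bound for the kissing number, and it is new even for congruent balls and for lattices. The positivity of $c$ relies on Zubrilina's recent bound for sphere packing density.
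\end{abstract}

\section{Introduction}\label{sect:intro}

How many unit balls can touch a given unit ball in $\R^n$ without overlapping? The answer, the kissing number $\tau_n$, is known only for $n=1,2,3,4,8,24$. If the radii may vary, one ball can have any number of neighbors, and the meaningful question concerns the average. For a finite packing $P$ of balls with $e(P)$ tangent pairs, let $k(P)=2e(P)/|P|$. The \emph{average kissing number} is
\[
\kappa_n=\sup\{k(P): P\text{ is a finite packing of balls in }\R^n\}.
\]
Large pieces of a lattice packing show that $\kappa_n$ is at least the lattice kissing number $\tau_n^*$. Charging each tangency to the smaller ball shows that $\kappa_n\le2\tau_n$.

Kuperberg and Schramm \cite{KS} introduced the problem and proved $12.566\le\kappa_3\le14.929$. Glazyrin \cite{Gl} improved the upper bounds in dimensions $3$ to $5$, and Dostert, Kolpakov, and Oliveira \cite{DKO} in dimensions $3$ to $9$. Recently Bockhaus and Glazyrin \cite{BG} computed semidefinite programming bounds in dimensions $3$ to $30$ and showed that $\kappa_8=240$ and $\kappa_{24}=196560$. Each dimension needs its own computation, and above $30$ the known bound has remained $2\tau_n$.

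Our first result (Theorem \ref{thm:lev}) holds in every dimension $n\ge3$:
\begin{equation}\label{eq:main1}
\kappa_n\le\Bigl(1+\frac3{n+1}\Bigr)L_n,
\end{equation}
where $L_n$ is Levenshtein's explicit bound for $\tau_n$. Table \ref{tab} compares it with the previous bounds in several dimensions above $30$.

\begin{table}[ht]
\centering
\begin{tabular}{||c c c c c||}
\hline
Dimension & $(k,\varepsilon)$ & $L_n$ & Previous Upper Bound & New Upper Bound\\
\hline\hline
31 & $(6,1)$ & $2.55\cdot10^6$ & $4.43\cdot10^6$ & $2.79\cdot10^6$\\
32 & $(6,1)$ & $3.68\cdot10^6$ & $6.32\cdot10^6$ & $4.01\cdot10^6$\\
36 & $(7,0)$ & $1.52\cdot10^7$ & $2.60\cdot10^7$ & $1.64\cdot10^7$\\
40 & $(7,1)$ & $6.32\cdot10^7$ & $1.07\cdot10^8$ & $6.78\cdot10^7$\\
48 & $(8,0)$ & $9.66\cdot10^8$ & $1.74\cdot10^9$ & $1.03\cdot10^9$\\
72 & $(10,1)$ & $3.09\cdot10^{12}$ & $5.09\cdot10^{12}$ & $3.21\cdot10^{12}$\\
\hline
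\end{tabular}
\caption{Upper bounds for $\kappa_n$. Previous bounds are twice the kissing number bounds in \cite{Cohn}. The values of $L_n$, from \eqref{eq:Ln}, and the new bounds are rounded up.}\label{tab}
\end{table}

As $n\to\infty$, the best bounds for $\tau_n$ come from Delsarte's linear program \cite{KL}, \cite[Chapter 2]{OAI}. Salmon \cite{Sal} proved that its optimum is $(1.7329\ldots+o(1))^{n/2}$. Bockhaus and Glazyrin observe that their programs can never go below this optimum. They also point out that all bounds so far look only at the neighbors of one ball, and ask for an argument that uses more of the packing. Our second result (Theorem \ref{thm:main}) comes from such an argument: there is $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:main2}
\kappa_n\le\Bigl(\frac{2e}{\pi}-c\Bigr)^{n/2},\qquad\text{where }\ \frac{2e}\pi=1.7305\ldots.
\end{equation}

The closest earlier result is due to Kominers \cite{Kom} (see \cite[Remark 1.4]{Sal}), who proved the bound $(2e/\pi+o(1))^{n/2}$ for $\tau_n^*$ and for packings of \emph{congruent} balls. Thus \eqref{eq:main2} removes the restriction on the radii and also improves the exponent in those two special cases. We use Zubrilina's preprint \cite{Zub} only to make $c$ positive. The bound $\kappa_n\le(2e/\pi+o(1))^{n/2}$ does not depend on it.

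We note what these results leave open. They do not improve the bounds of \cite{BG} for $n\le30$. We could not remove the factor $1+\frac3{n+1}$ from \eqref{eq:main1} in all dimensions, although by \eqref{eq:main2} it is unnecessary for large $n$. We do not compute $c$, and the true growth rate of $\kappa_n$ remains unknown.

In Section \ref{sect:local} we recall the local method and Levenshtein's polynomials, and in Section \ref{sect:root} we prove \eqref{eq:main1}. In Section \ref{sect:global} we bound contacts between two separated sets using matrix-valued auxiliary functions, which are constructed in Section \ref{sect:constr}. Section \ref{sect:two} treats balls of two different sizes, and Section \ref{sect:near} treats nearly congruent balls. Finally, in Section \ref{sect:final} we prove \eqref{eq:main2}.

\section{Upper bounds via local configurations}\label{sect:local}

Let non-overlapping balls of radii $r_1,\ldots,r_m$ touch the unit ball at $x_1,\ldots,x_m$, and put $q_i=2r_i/(1+r_i)$. The law of cosines gives \cite[Lemma 3.4]{BG}
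\begin{equation}\label{eq:qq}
|x_i-x_j|^2\ge q_iq_j\qquad(i\ne j).
\end{equation}
Exchanging the roles of two tangent balls replaces $q$ by $2-q$. Double counting therefore gives the following statement.

\begin{theorem}[{\cite[Theorem 4.1]{BG}}]\label{thm:BG}
Let $g:(0,2)\to[0,\infty)$ satisfy $g(q)+g(2-q)\ge2$. If $\sum_ig(q_i)\le M$ for every configuration as above, then $\kappa_n\le M$.
\end{theorem}

Let $\sigma$ be the distribution of the inner product of two independent uniform points of $S^{n-1}$, and write $f_0=\int f\,d\sigma$. The Gegenbauer polynomials $P_k$ are orthogonal for $\sigma$, with $P_k(1)=1$. A polynomial is \emph{positive definite} if it is a nonnegative combination of them.

We recall Levenshtein's construction \cite[Section 5]{Lev}. For $\varepsilon\in\{0,1\}$, let $\pi_j^\varepsilon$ be the orthonormal polynomials for $(1-t)(1+t)^\varepsilon d\sigma$, with positive leading coefficients and largest zeros $t_j^\varepsilon$. They are positive definite, and $t_{k-1}^1<t_k^0<t_k^1$. Choose $(k,0)$ if $t_{k-1}^1\le\frac12<t_k^0$, and $(k,1)$ if $t_k^0\le\frac12<t_k^1$. For this pair $(k,\varepsilon)$ put
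\begin{equation}\label{eq:levpoly}
K(t)=\sum_{j<k}\pi_j^\varepsilon(\tfrac12)\pi_j^\varepsilon(t),\qquad f(t)=(t-\tfrac12)(1+t)^\varepsilon K(t)^2.
\end{equation}
Then $K$ is positive definite, $f_0>0$, and $L_n=f(1)/f_0$. With the $P_j$ evaluated at $\frac12$,
\begin{equation}\label{eq:Ln}
L_n=\begin{cases}\binom{n+k-3}{k-1}\Bigl(\frac{n+2k-3}{n-1}+2\,\frac{P_k-P_{k-1}}{P_k}\Bigr),&\varepsilon=0,\\[6pt]
\binom{n+k-2}{k}\Bigl(\frac{n+2k-1}{n-1}+3\,\frac{P_{k+1}-P_k}{P_{k+1}+P_k}\Bigr),&\varepsilon=1.\end{cases}
\end{equation}

We also need the bound of Kabatiansky and Levenshtein \cite{KL}, \cite[Chapter 9]{CS}: for fixed $0<q\le1.01$, a subset of $S^{n-1}$ with pairwise distances at least $q$ has at most
\begin{equation}\label{eq:KL}
2^{(0.401+o(1))n}q^{-n}
\end{equation}
points.

\section{New approach via square roots of Gram matrices}\label{sect:root}

Delsarte's method sums a function over all pairs of points. We use instead weights adapted to the configuration. They have constant row sums, so that the average of the $q_i$ can be read off from \eqref{eq:qq}. The weights are those of the ``pretty good measurement'' of quantum information theory, which Alrabiah and Guruswami \cite{AG} applied to binary codes.

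\begin{lemma}\label{lem:root}
Let $K$ be positive definite and $x_1,\ldots,x_m\in S^{n-1}$. There is a real symmetric matrix $A$ such that:
\begin{enumerate}
\item $\sum_jA_{ij}^2=\int K^2d\sigma$ for every $i$;
\item $\sum_iA_{ii}^2\le K(1)^2$;
\item for every positive definite $F$ and all real $v_1,\ldots,v_m$,
\[
\sum_{i,j}v_iv_jF(x_i\cdot x_j)A_{ij}^2\ge\sum_i(2v_i-1)\int FK^2d\sigma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of real polynomials of degree at most $\deg K$ on the sphere, with the inner product of the uniform probability measure. The operator $\mathcal K$ on $\mathcal H$ with kernel $K(x\cdot y)$ is positive semidefinite and has trace $K(1)$. Let $V:\R^m\to\mathcal H$ send $e_i$ to the function $y\mapsto K(x_i\cdot y)$. Take the polar decomposition $V=UA$, where $A=(V^*V)^{1/2}=U^*V$ and $\|U\|\le1$. Then (1) is immediate.

We have $A_{ii}=(\mathcal KUe_i)(x_i)$. The Cauchy--Schwarz inequality for the form $\langle\cdot,\mathcal K\cdot\rangle$ gives $A_{ii}^2\le K(1)\langle Ue_i,\mathcal KUe_i\rangle$. Since $\tr(U^*\mathcal KU)\le K(1)$, this proves (2).

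For (3), use the addition formula to write $F(x\cdot y)=\sum_\alpha Y_\alpha(x)Y_\alpha(y)$. Let $X_\alpha$ be the diagonal matrix with entries $v_iY_\alpha(x_i)$, and let $T_\alpha$ be multiplication by $Y_\alpha$ followed by projection to $\mathcal H$. For $Z=X_\alpha-U^*T_\alpha U$ we have $\tr(ZAZA)\ge0$. Expanding this, with $S=UAU^*=(VV^*)^{1/2}$, gives
\[
\tr(X_\alpha AX_\alpha A)\ge2\tr(X_\alpha V^*T_\alpha V)-\tr(T_\alpha ST_\alpha S).
\]
Sum over $\alpha$. The left side becomes the left side of (3), and the first term on the right becomes $2\sum_iv_i\int FK^2d\sigma$. The last term becomes $\Phi(VV^*)$, where
\[
\Phi(R)=\sum_\alpha\tr(T_\alpha R^{1/2}T_\alpha R^{1/2})=\iint F(x\cdot y)R^{1/2}(x,y)^2\,dx\,dy.
\]
By the theorem of Wigner and Yanase \cite{WY}, $R\mapsto\tr(TR^{1/2}TR^{1/2})$ is concave on positive semidefinite matrices for every symmetric $T$. Thus $\Phi$ is concave, and it is invariant under rotations. The average of $VV^*$ over rotations is $m\mathcal K^2$, so $\Phi(VV^*)\le\Phi(m\mathcal K^2)=m\int FK^2d\sigma$.
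\end{proof}

\begin{theorem}\label{thm:local}
Let $K$ be positive definite, $\varepsilon\in\{0,1\}$, $h=(1+t)^\varepsilon K^2$, and $f=(t-\frac12)h$. If $f_0>0$ and $B=h_0/f_0$, then
\[
\kappa_n\le\Bigl(1+\frac1B\Bigr)^2\frac{f(1)}{f_0}.
\]
\end{theorem}

\begin{proof}
Let $g(q)$ be $1+B(q-1)$ truncated to $[0,2]$, so that $g(q)+g(2-q)=2$. In a local configuration, discard the balls with $g(q_i)=0$ and replace each $q_i$ by $\min(q_i,1+1/B)$. This preserves \eqref{eq:qq} and $\sum g(q_i)$, and now $g(q_i)=1+B(q_i-1)$. With $t_{ij}=x_i\cdot x_j$ and $A$ from Lemma \ref{lem:root}, consider
\[
\Sigma=\sum_{i,j}(1+t_{ij})^\varepsilon(2t_{ij}-2+q_iq_j)A_{ij}^2.
\]
The off-diagonal terms are nonpositive by \eqref{eq:qq}. Hence (2) gives $\Sigma\le2(1+1/B)^2f(1)$.

On the other hand, $(1+t)^\varepsilon(2t-2)=2t^{1+\varepsilon}-2$. Apply (1) to the constant, (3) with $v_i=1$ to $t^{1+\varepsilon}$, and (3) with $v_i=q_i$ to $(1+t)^\varepsilon$. We obtain
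\[
\Sigma\ge\sum_i\bigl(2f_0-h_0+(2q_i-1)h_0\bigr)=2f_0\sum_ig(q_i).
\]
Theorem \ref{thm:BG} completes the proof.
\end{proof}

\begin{theorem}\label{thm:lev}
For every $n\ge3$, $\kappa_n\le(1+\frac3{n+1})L_n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:local} to \eqref{eq:levpoly}. Since $(1+\frac3{2n+4})^2\le1+\frac3{n+1}$, it suffices to show that $B\ge\frac23(n+2)$.

Let $p$ be the Jacobi polynomial of degree $k$ for $d\nu=(1+t)^\varepsilon d\sigma$, with zeros $s_j$, Lagrange polynomials $\ell_j$, and Gauss weights $w_j$. By the reproducing property of $K$, the integral $\int(t-\frac12)KG\,d\nu$ vanishes if $\deg G<k$ and $G(1)=0$. So it equals $bG(1)$ whenever $\deg G<k$, where $bK(1)=f_0>0$. Taking $G=\ell_j$ gives
\[
w_j(s_j-\tfrac12)K(s_j)=b\,\ell_j(1)=\frac{b\,p(1)}{(1-s_j)p'(s_j)}.
\]
The weights $w_j$ are proportional to $(1-s_j^2)^{-1}p'(s_j)^{-2}$ \cite[(15.3.1)]{Sz}. Gauss quadrature now gives $f_0=C\Psi(\frac12)$ and $h_0=C\Psi'(\frac12)$ with $C>0$, where
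\[
\Psi(s)=\sum_j\frac{1+s_j}{(1-s_j)(s_j-s)}=\frac{z(s)+\mu}{1-s},\quad z=-(1+s)\frac{p'}p,\quad\mu=\frac{2p'(1)}{p(1)}>0.
\]
The Jacobi equation is $(1-s^2)p''+(\varepsilon-(n-1+\varepsilon)s)p'+\lambda p=0$. At $s=1$ it gives $2\lambda=(n-1)\mu$. At $s=\frac12$ it then gives
\[
z'=\tfrac23z^2+\tfrac23(n-\varepsilon)z+(n-1)\mu\ge\tfrac23(n-\varepsilon)(z+\mu).
\]
As $z+\mu>0$ at $s=\frac12$, we get $B=2+z'/(z+\mu)\ge2+\frac23(n-1)$.
\end{proof}

\section{Global approach via matrix-valued functions}\label{sect:global}

From now on $n=2N$ and $\R^n=\mathbb C^N$. We write $\zeta=2e/\pi$, and $v_n=\pi^N/N!$ for the volume of the unit ball. All point sets are finite. A set is \emph{$s$-separated} if its pairwise distances are at least $s$, and $\cN_t(X,Y)$ is the number of pairs $(x,y)\in X\times Y$ with $0<|x-y|\le t$. The norm $\|\cdot\|_p$ is the Schatten norm, and $\|\cdot\|=\|\cdot\|_2$. Constants $C$ may depend on fixed parameters, but not on $N$ or the point sets.

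We will bound the contacts between small balls centered in $X$ and large balls centered in $Y$ by the trace of a product of two operators. H\"older's inequality with unequal exponents then lets us give more weight to the lower density of the large balls.

Let $E$ and $\tilde E$ be irreducible unitary representations of $U(N)$, of dimensions $D$ and $\tilde D$. Consider equivariant $C^2$ functions $M$, $\tilde M$, $W$ on $\R^n$, supported in a ball of radius $CN$ about the origin, with values in $\operatorname{End}E$, $\operatorname{End}\tilde E$, $\operatorname{Hom}(\tilde E,E)$. They form an \emph{auxiliary triple} with parameters $d,\tilde d,d_W$ if:
\begin{enumerate}
\item[(A1)] $M\succeq0$, $\int\tr M=1$, and $W=MJ$, $\tilde M=J^*MJ$ for a measurable function $J$ with $JJ^*M=M$;
\item[(A2)] $\Delta M+d^2M\succeq0$ and $\Delta\tilde M+\tilde d^2\tilde M\succeq0$;
\item[(A3)] $\int\|\nabla W\|^2\le d_W^2\int\|W\|^2$.
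\end{enumerate}
By (A1), $\tr\tilde M=\tr M$ and $\|M\|=\|\tilde M\|=\|W\|$ pointwise. Put
\[
\Omega^{-1}=(2\pi)^n\int\|M\|^2,\qquad\rho=\frac{v_n\Omega}D,\qquad\tilde\rho=\frac{v_n\Omega}{\tilde D}.
\]
Write $\widehat M(z)=\int e^{ik\cdot z}M(k)\,dk$ and $h_M=\Omega\|\widehat M\|^2$, and define $h_{\tilde M}$, $h_W$ in the same way. By equivariance and Plancherel's theorem, these are radial probability densities with second moments at most $d^2,\tilde d^2,d_W^2$. Schur's lemma gives $\widehat M(0)=I/D$, so $v_nh_M(0)=\rho$. Similarly $v_nh_{\tilde M}(0)=\tilde\rho$.

Define maps from $E$ and $\tilde E$ into $L^2(\R^n;E)$ by
\[
(V_ye)(k)=e^{-ik\cdot y}M(k)^{1/2}e,\qquad(\tilde V_xe)(k)=e^{-ik\cdot x}M(k)^{1/2}J(k)e.
\]
Put $F_Y=\sum_{y\in Y}V_yV_y^*$ and $\tilde F_X=\sum_{x\in X}\tilde V_x\tilde V_x^*$. These operators are positive, with traces $|Y|$ and $|X|$, and
\begin{equation}\label{eq:trace}
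\Omega\tr(F_Y\tilde F_X)=\sum_{x\in X,\,y\in Y}h_W(y-x).
\end{equation}
The same identity holds for $F_YF_X$ with $h_M$, and for $\tilde F_Y\tilde F_X$ with $h_{\tilde M}$.

The key lemma says that slightly more separation gives control of a norm with $p>2$.

\begin{lemma}\label{lem:schatten}
Let $p\ge2$, $1/p+1/p'=1$, and $s^2>d^2pp'/4$. If $Y$ is $s$-separated, then $\|F_Y\|_p\le C|Y|^{1/p}D^{-1/p'}$.
\end{lemma}

\begin{proof}
The block matrix $\Gamma=(V_y^*V_{y'})=(\widehat M(y-y'))$ has the same nonzero eigenvalues as $F_Y$. For Hermitian block matrices put
\[
\mathcal E(A,B)=\sum_{y,y'}|y-y'|^2\tr(A_{yy'}B_{y'y})=\sum_{a=1}^n\tr\bigl([Q_a,A][Q_a,B]^*\bigr),
\]
where $Q_a$ is multiplication by the $a$-th coordinate. By (A2), the block matrix $((d^2-|y-y'|^2)\Gamma_{yy'})$ is positive semidefinite. Pairing it with $\Gamma^{p-1}$ gives $\mathcal E(\Gamma,\Gamma^{p-1})\le d^2\tr\Gamma^p$.

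In an eigenbasis of $\Gamma$, with eigenvalues $\gamma_i$,
\[
\mathcal E(\Gamma^\alpha,\Gamma^\beta)=\sum_{a,i,j}|(Q_a)_{ij}|^2(\gamma_i^\alpha-\gamma_j^\alpha)(\gamma_i^\beta-\gamma_j^\beta).
\]
We use the Stroock--Varopoulos inequality \cite{Var}
\[
(a^{p/2}-b^{p/2})^2\le\tfrac{pp'}4(a-b)(a^{p-1}-b^{p-1})\qquad(a,b\ge0),
\]
which is Cauchy--Schwarz applied to $\int_b^ax^{p/2-1}dx$. Together with the separation of $Y$, it yields
\[
s^2\Bigl(\tr\Gamma^p-\sum_y\|(\Gamma^{p/2})_{yy}\|^2\Bigr)\le\mathcal E(\Gamma^{p/2},\Gamma^{p/2})\le\tfrac{pp'}4d^2\tr\Gamma^p.
\]
Hence $\tr\Gamma^p\le C\sum_y\|(\Gamma^{p/2})_{yy}\|^2$.

Let $\iota_y$ be the inclusion of the $y$-th block. Then $(\Gamma^{p/2})_{yy}=(\Gamma^{1/2}\iota_y)^*\Gamma^{(p-1)/2}\iota_y$, and $\Gamma^{1/2}\iota_y$ has operator norm $D^{-1/2}$ because $\Gamma_{yy}=I/D$. Therefore
\[
\tr\Gamma^p\le\frac CD\tr\Gamma^{p-1}\le\frac CD(\tr\Gamma^p)^{\frac{p-2}{p-1}}(\tr\Gamma)^{\frac1{p-1}}.
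\]
Since $\tr\Gamma=|Y|$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:count}
Suppose an auxiliary triple is given.
\begin{enumerate}
\item If $s>d$ and $Y$ is $s$-separated, then $\cN_t(Y,Y)\le Cn\rho\,t^n|Y|$ for all $t>0$.
\item Let $p,s,Y$ be as in Lemma \ref{lem:schatten}, and fix $t_0>d_W$. If $\cN_r(X,X)\le\xi r^n|X|$ for all $r>0$, then for $t\ge t_0$,
\[
\cN_t(X,Y)\le Cn\,\rho^{1/p'}(\tilde\rho+\xi)^{1/p}\,t^n\,|X|^{1/p'}|Y|^{1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ be a radial probability density with second moment at most $d_0^2<t^2$. Let $G(v)=|v|^{2-n}$ for $|v|\le2t$ and $G(v)=0$ otherwise, so that $\int G=2nv_nt^2$. By Newton's theorem, the average of $|z-u|^{2-n}$ over the sphere $|u|=r$ is $\max(r,|z|)^{2-n}$. Hence $(h*G)(z)\ge t^{2-n}(1-d_0^2/t^2)$ for $|z|\le t$, and so
\begin{equation}\label{eq:newton}
\cN_t(X,Y)\le\frac{2nv_nt^n}{1-d_0^2/t^2}\,\sup_v\sum_{x,y}h(y-x-v).
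\end{equation}

For (1), we may assume $t\ge s$. Take $h=h_M$. The sum in \eqref{eq:newton} is $\Omega\tr(F_YF_{Y+v})$, which is at most $C\Omega|Y|/D$ by Cauchy--Schwarz and Lemma \ref{lem:schatten} with $p=2$.

For (2), regard $h_{\tilde M}$ as a function of the radius. Bounding it by the integral of the absolute value of its derivative, we get
\[
v_n\sum_{x\ne x'}h_{\tilde M}(x-x')\le v_n\xi|X|\int_0^\infty|h_{\tilde M}'(r)|r^ndr=\frac{\xi|X|}n\int|z||\nabla h_{\tilde M}|\,dz.
\]
By Cauchy--Schwarz and Plancherel's theorem, the last integral is at most $2\tilde d$ times the radius of the support of $\tilde M$. Thus $v_n\Omega\|\tilde F_X\|_2^2\le C(\tilde\rho+\xi)|X|$, and the same holds for every translate of $X$. H\"older's inequality gives
\[
\tr(F_Y\tilde F_{X+v})\le\|F_Y\|_p\,\|\tilde F_{X+v}\|_1^{1-2/p}\,\|\tilde F_{X+v}\|_2^{2/p}.
\]
Now combine Lemma \ref{lem:schatten}, \eqref{eq:trace}, and \eqref{eq:newton} with $h=h_W$.
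\end{proof}

\section{Construction of auxiliary functions}\label{sect:constr}

Our construction is a Euclidean and unitary version of the moving subspace construction of \cite[Chapter 2]{OAI}, where interlacing highest weights already produce the constant $2e/\pi$. The parametrization by residues is the Markov--Krein correspondence used in \cite{Sal}. What we add is the coupling of two different representations through common components.

\subsection{Branching}
Let $E$ have highest weight $\lambda\in\mathbb Z^N$. Its restriction to the stabilizer $U(N-1)$ of $o=(0,\ldots,0,1)$ contains, once each, the representations whose highest weights $\mu$ satisfy $\lambda_r\ge\mu_r\ge\lambda_{r+1}$. Let $D_\mu$ be their dimensions. Write $\bar\lambda_r=\lambda_r-r$, and similarly for other weights. Let $\mu^{+i}$ be $\mu$ with its $i$-th entry increased by $1$. We use the orthonormal Gelfand--Tsetlin bases. They identify, $U(N-1)$-equivariantly, the $\mu$-components of different representations.

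\begin{lemma}\label{lem:GT}
For $s<N$, the nonzero blocks of the matrix unit $e_{sN}$ acting on $E$ go from $\mu$ to $\mu^{+i}$. Such a block equals $\sqrt{\alpha_i}\,B_s$, where $B_s$ is independent of $\lambda$,
\[
\sum_{s<N}\|B_s\|^2=D_\mu,\qquad\text{and}\qquad\alpha_i=-\frac{\prod_{r=1}^N(\bar\mu_i-\bar\lambda_r)}{\prod_{r\ne i}(\bar\mu_i-\bar\mu_r)}.
\]
\end{lemma}

\begin{proof}
By the Gelfand--Tsetlin formula \cite{GT}, \cite[Chapter 10]{BR}, $e_{N-1,N}$ changes only the row $\mu$ of a pattern $(\lambda,\mu,\nu,\ldots)$, to some $\mu^{+i}$. The coefficient is $\sqrt{\alpha_i\beta_i}$, where
\[
\beta_i=\frac{\prod_{r=1}^{N-2}(\bar\mu_i+1-\bar\nu_r)}{\prod_{r\ne i}(\bar\mu_i+1-\bar\mu_r)}.
\]
All the $e_{sN}$ are conjugate under $U(N-1)$, so it remains to show that $\sum_\nu D_\nu\beta_i=D_\mu/(N-1)$.

Let $\mathcal V(z_1,z_2,\ldots)=\prod_{a<b}(z_a-z_b)$. Write $\mathcal V(x,\bar\nu)$ as a determinant in the monic polynomials $(z^j-(z-1)^j)/j$, $1\le j\le N-1$. The sums over $\bar\mu_{r+1}<\bar\nu_r\le\bar\mu_r$ telescope row by row, and
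\[
\sum_\nu\mathcal V(x,\bar\nu)=\frac{\mathcal V(x,\bar\mu)-\mathcal V(x-1,\bar\mu)}{(N-1)!}.
\]
Put $x=\bar\mu_i+1$ and use Weyl's formula $D_\mu=\mathcal V(\bar\mu)/(1!\,2!\cdots(N-2)!)$ and its analogue for $\nu$.
\end{proof}

\subsection{Finitely many rows}
Fix $b_1>\cdots>b_m>1$ and put $\gamma_j=(1-b_j^{-2})^{1/2}$. For $c,\tilde c\in(0,\infty)^m$ define
\begin{gather*}
T(c,\tilde c)^2=1+\sum_j\bigl(c_j+\tilde c_j-2\gamma_j\sqrt{c_j\tilde c_j}\bigr),\\
R(c)=\frac{e^2}4\exp\Bigl(-\int_0^1\log\Bigl(1+\sum_j\frac{c_j}{b_j^2-s^2}\Bigr)ds\Bigr).
\end{gather*}

\begin{proposition}\label{prop:finite}
Let $d>T(c,c)$, $\tilde d>T(\tilde c,\tilde c)$, and $d_W>T(c,\tilde c)$. For large $N$ there is an auxiliary triple with these parameters and with $\rho\le R(c)^Ne^{o(N)}$, $\tilde\rho\le R(\tilde c)^Ne^{o(N)}$.
\end{proposition}

\begin{proof}
The sign changes of the left side below show that there are $a_1>b_1>a_2>\cdots>a_m>b_m$ with
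\begin{equation}\label{eq:res}
1+\sum_j\frac{c_j}{b_j^2-z^2}=\prod_j\frac{a_j^2-z^2}{b_j^2-z^2}.
\end{equation}
Let $E$ have highest weight $(\lambda_1,\ldots,\lambda_m,0,\ldots,0,-\lambda_m,\ldots,-\lambda_1)$, where $\lambda_j=\lfloor N(a_j-1)/2\rfloor$. Define $\tilde E$ in the same way from $\tilde c$, and define $\mu^0\in\mathbb Z^{N-1}$ in the same way from the $b_j$. Fix a large integer $\ell$. The \emph{box} consists of the weights obtained by adding integers $x_i\in[1,\ell-1]$ to the $2m$ nonzero entries of $\mu^0$. For large $N$, the box and its neighbors occur in both $E$ and $\tilde E$, and interlacing prevents the zero entries from changing.

\emph{Limits of the coefficients.} For a nonzero entry $i$ of a weight in or next to the box, $(2\bar\mu_i+N)/N$ tends to a number $b=\pm b_j$. In $\alpha_i$, the zero entries of $\lambda$ and $\mu$ cancel except for one factor $\bar\mu_i+N-m\sim N(b+1)/2$. The other entries contribute asymptotically $N/2$ times the residue $-c_j/(2b)$ of \eqref{eq:res} at $z=b$. In Weyl's formula for $D_{\mu^{+i}}/D_\mu$, the zero entries give a telescoping product and the others give $1+o(1)$. Thus
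\begin{equation}\label{eq:limits}
\alpha_i\sim\frac{N^2c_j}8\Bigl(1+\frac1b\Bigr),\qquad\frac{D_{\mu^{+i}}}{D_\mu}\to\frac{b+1}{b-1},
\end{equation}
and the same holds for $\tilde\alpha_i$ with $\tilde c_j$.

\emph{The spherical part.} Let $J_\mu:\tilde E\to E$ identify the $\mu$-components and vanish on the others. For a function $\varphi$ on the common weights, let $W_\varphi$ be the equivariant function on $S^{n-1}$ with $W_\varphi(o)=\sum_\mu\varphi(\mu)D_\mu^{-1/2}J_\mu$. Every equivariant function has this form, and $\|W_\varphi\|^2=\sum|\varphi|^2$. So the spherical Laplacian acts by $-\Delta_SW_\varphi=W_{\mathsf L\varphi}$, where $\mathsf L$ is the matrix of the quadratic form $\|\nabla W_\varphi\|^2$.

The elements $e_{sN}-e_{Ns}$, $\sqrt{-1}(e_{sN}+e_{Ns})$ for $s<N$, and $\sqrt{-1}\,e_{NN}$ send $o$ to an orthonormal basis of the tangent space. The last of them commutes with $W_\varphi(o)$, since both highest weights have sum zero. Hence
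\[
\|\nabla W_\varphi\|^2=2\sum_{s<N}\bigl(\|[e_{sN},W_\varphi(o)]\|^2+\|[e_{Ns},W_\varphi(o)]\|^2\bigr).
\]
By Lemma \ref{lem:GT}, the pair $\mu,\mu'=\mu^{+i}$ contributes
\[
2\Bigl|\sqrt{\alpha_i}\,\varphi(\mu)-\sqrt{\tilde\alpha_iD_\mu/D_{\mu'}}\,\varphi(\mu')\Bigr|^2+2\Bigl|\sqrt{\tilde\alpha_i}\,\varphi(\mu)-\sqrt{\alpha_iD_\mu/D_{\mu'}}\,\varphi(\mu')\Bigr|^2.
\]
By \eqref{eq:limits}, the diagonal entries of $\mathsf L/N^2$ on the box tend to $\sum_j(c_j+\tilde c_j)$. The entries between neighboring weights tend to $-\frac12\gamma_j\sqrt{c_j\tilde c_j}$, and the remaining entries vanish. Take $\varphi=\prod_i\sin(\pi x_i/\ell)$ on the box and $\varphi=0$ elsewhere. Then $\mathsf L\varphi\le0$ outside the box, and at every weight
\begin{equation}\label{eq:L}
\mathsf L\varphi\le N^2\bigl(T(c,\tilde c)^2-1+O(\ell^{-2})+o(1)\bigr)\varphi.
\end{equation}

\emph{The radial part.} Let $\psi(r)=\sin^4(\pi(r-N)/\ell)$ on $[N,N+\ell]$ and $\psi=0$ elsewhere, so that $-\psi''\le4\pi^2\ell^{-2}\psi$. With $r=|k|$, put $W(k)=r^{-(n-1)/2}\psi(r)W_\varphi(k/r)$. Then
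\[
-\Delta W=r^{-(n-1)/2}\Bigl(-\psi''W_\varphi+\frac{(n-1)(n-3)}{4r^2}\psi W_\varphi+\frac\psi{r^2}W_{\mathsf L\varphi}\Bigr).
\]
Since $r\ge N$ on the support, \eqref{eq:L} gives (A3) when $\ell$ and then $N$ are large. Define $M$ and $\tilde M$ by the same formula for the pairs $(E,E)$ and $(\tilde E,\tilde E)$. For these pairs the $J_\mu$ are orthogonal projections, so \eqref{eq:L} gives (A2). After multiplying all three functions by one constant, (A1) holds for the equivariant function $J$ with $J(ro)=\sum_{\mu\in\text{box}}J_\mu$.

\emph{The value of $\rho$.} The rank of $M(k)$ is at most $CD_{\mu^0}$. Applying Cauchy--Schwarz to $\int\tr M=1$, we get
\[
v_n\Omega\le Cv_n^2(2\pi)^{-n}(N+\ell)^nD_{\mu^0}\le C(e^2/4)^ND_{\mu^0}.
\]
In Weyl's formula for $\log D$, the pairs of nonzero entries contribute $O(\log N)$. The pairs of a nonzero and a zero entry form Riemann sums, which give
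\[
\log D=N\sum_j\int_0^1\log\frac{a_j^2-s^2}{1-s^2}\,ds+O(\log N).
\]
The same holds for $D_{\mu^0}$ with $b_j$ in place of $a_j$. Now \eqref{eq:res} gives the bound for $\rho$, and likewise for $\tilde\rho$.
\end{proof}

\subsection{Passing to the limit}
Let $u(w)=1-w/\sqrt{1+w^2}$ and $m_j=\int_0^\infty u^jdw$. The substitution $w=\tan\theta$ gives
\[
m_1=1,\qquad m_2=2-\frac\pi2=0.42920\ldots,\qquad m_3=5-\frac{3\pi}2=0.28761\ldots.
\]

\begin{proposition}\label{prop:limit}
Let $0\le\eta<1$ and $\epsilon>0$. For large $N$ there is an auxiliary triple with $d^2=\tilde d^2=1+\epsilon$, $d_W^2=1-\eta m_2+\frac12\eta^2m_2+\epsilon$, and
\[
\rho\le(\zeta e^\epsilon)^N,\qquad\tilde\rho\le(\zeta e^{2S+\epsilon})^N,\qquad\text{where }S=\eta m_2+\frac{\eta^2m_3}{2(1-\eta)}.
\]
\end{proposition}

\begin{proof}
Put $\phi=1-\eta u$. Let $w_j$ run through the first $m$ positive multiples of $m^{-1/2}$, and set
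\[
b_j^2=1+w_j^2,\qquad c_j=\Lambda m^{-1/2},\qquad\tilde c_j=c_j\phi(w_j)^2.
\]
Then $\gamma_j=1-u(w_j)$. Replacing each function $G(k)$ of a triple by $a^nG(ak)$ multiplies $d,\tilde d,d_W$ by $a$ and $\rho,\tilde\rho$ by $a^{-n}$. Apply this to Proposition \ref{prop:finite} with $a^2=1/(2\Lambda)$. Let $\Lambda\to\infty$ and then $m\to\infty$. The three values of $T^2/(2\Lambda)$ tend to
\[
\int u=1,\qquad\int u\phi^2\le1,\qquad\frac12\int\bigl((1-\phi)^2+2u\phi\bigr)=1-\eta m_2+\tfrac12\eta^2m_2.
\]
By Fatou's lemma,
\[
\limsup2\Lambda R(\tilde c)\le\frac{e^2}2\exp\Bigl(-\int_0^1\log\int_0^\infty\frac{\phi^2\,dw}{w^2+1-s^2}\,ds\Bigr).
\]
The function $\omega_s(w)=\frac{2\sqrt{1-s^2}}{\pi(w^2+1-s^2)}$ is a probability density on $(0,\infty)$, and $\int_0^1\omega_s\,ds=u$. By Jensen's inequality, the integral over $s$ above is at least
\[
\int_0^1\log\frac\pi{2\sqrt{1-s^2}}\,ds+2\int u\log\phi\ge\log\frac{\pi e}4-2S.
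\]
Here we used $-\log(1-x)\le x+\frac{x^2}{2(1-x)}$. This gives the bound for $\tilde\rho$, and the case $\phi=1$ gives the bound for $\rho$.
\end{proof}

With $\eta=0$, Theorem \ref{thm:count}(1) and rescaling show the following. For every $\epsilon>0$ and large $N$, every $s$-separated set satisfies
\begin{equation}\label{eq:equal}
\cN_t(Y,Y)\le(\zeta e^\epsilon t^2/s^2)^N|Y|\qquad\text{for all }t>0.
\end{equation}
The case $t=s$ recovers Kominers' bound.

\section{Balls of two sizes}\label{sect:two}

\begin{proposition}\label{prop:two}
Fix $0<\delta\le\frac1{200}$. For large $N$, if $X$ is $(1-\delta)$-separated, $Y$ is $(1+\delta)$-separated, and $t\ge1$, then
\[
\cN_t(X,Y)\le(\zeta e^{-\delta^2/10}t^2)^N(|X|+|Y|).
\]
\end{proposition}

\begin{proof}
\emph{Choice of parameters.} Put
\[
\eta=\frac{2\delta-8.4\delta^2}{m_2},\qquad\frac2p=1-3.2\delta,\qquad a=\exp(-\delta+5.65\delta^2).
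\]
Then $\eta\le4.66\delta\le0.0233$ and $4/(pp')=1-(3.2\delta)^2$. We apply Theorem \ref{thm:count}(2) to $aX$ and $aY$, with $t_0=a$ and the triple of Proposition \ref{prop:limit} for a sufficiently small $\epsilon$.

\emph{Verification.} The separation hypothesis holds, because
\[
\log\bigl(a(1+\delta)\sqrt{4/(pp')}\bigr)\ge(5.65-0.5-5.13)\delta^2>0.
\]
Next, $y=-2\log a$ lies in $[1.94\delta,0.01]$, so
\[
a^2\ge1-y+0.49y^2\ge1-2\delta+13.1\delta^2.
\]
Since $d_W^2\le1-2\delta+13.06\delta^2+\epsilon$, we have $a>d_W$.

By \eqref{eq:equal} we may take $\xi=(\zeta e^{2S'+\epsilon})^N$, where
\[
S'=-\log(a(1-\delta))\le2\delta-5.14\delta^2.
\]
Also
\[
S\le2\delta-8.4\delta^2+\frac{4.66^2\,m_3}{2\cdot0.9767}\delta^2\le2\delta-5.2\delta^2.
\]
Theorem \ref{thm:count}(2) therefore gives
\[
\cN_t(X,Y)=\cN_{at}(aX,aY)\le Cn(\zeta e^{\Theta+\epsilon}t^2)^N|X|^{1/p'}|Y|^{1/p},
\]
where
\[
\Theta=2\log a+(1-3.2\delta)(2\delta-5.1\delta^2)=-0.2\delta^2+16.32\delta^3<-0.11\delta^2.
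\]
Finally, $|X|^{1/p'}|Y|^{1/p}\le|X|+|Y|$.
\end{proof}

\section{Nearly congruent balls}\label{sect:near}

The gain in Proposition \ref{prop:two} disappears as $\delta\to0$. To treat that case we use the following recent theorem on the sphere packing density $\Delta_n$.

\begin{theorem}[Zubrilina \cite{Zub}]\label{thm:Zub}
$\limsup_{n\to\infty}\Delta_n^{1/n}<\sqrt{e/(2\pi)}$.
\end{theorem}

This limits the number of points in large balls. To pass to distances near $1$, we show that $h_M$ has a heavy tail inside the unit ball. The proof adapts the Mellin transform argument that gives the lower bound for the Cohn--Elkies program in \cite[Chapter 1]{OAI}.

\begin{lemma}\label{lem:tail}
For every $\theta\in(0,1)$ there are $\chi,\epsilon>0$ with the following property for large $N$. If $h$ is a continuous positive definite probability density on $\R^n$ with second moment at most $1$ and $v_nh(0)\le(\zeta e^\epsilon)^N$, then $\int|z|^{-n\theta}h(z)\,dz\ge e^{\chi N}$.
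\end{lemma}

\begin{proof}
Let $\mathcal Fh\ge0$ be the Fourier transform of $h$ with kernel $e^{-2\pi ik\cdot z}$. For $0<\Re w<1$, the formula for the transform of a Riesz kernel gives
\[
I(w):=\int|z|^{-nw}h(z)\,dz=\pi^{nw-N}\frac{\Gamma(N-Nw)}{\Gamma(Nw)}\int|k|^{nw-n}\mathcal Fh(k)\,dk.
\]
So $(1-w)I(w)$ is continuous on the closed strip, with at most polynomial growth. Clearly $|I(iy)|\le1$. On the line $w=1+iy$,
\begin{align*}
|(1-w)I(w)|&\le v_nh(0)\prod_{j=1}^{N-1}\Bigl(1+\frac{N^2y^2}{j^2}\Bigr)^{-1/2}\\
&\le3N\sqrt{1+y^2}\;v_nh(0)\exp\Bigl(-\frac N2\int_0^1\log\Bigl(1+\frac{y^2}{x^2}\Bigr)dx\Bigr).
\end{align*}
The second step compares the sum of logarithms with $N\int_{1/N}^1$, and bounds $N\int_0^{1/N}$ by $\log(1+N^2y^2)+2$.

Define
\[
H(w)=-\int_0^w\log\Bigl(\frac{\pi x}2\cot\frac{\pi x}2\Bigr)dx.
\]
Then $\Re H(iy)=0$ and $H(1)=\log\zeta$. On $(0,1)$ we have $H(x)>0$, and $H(x)=O(x^3)$ as $x\to0$. For $y>0$, the derivative of $\Re H(1+iy)$ is $-\arctan(1/y)$. Therefore
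\[
\Re H(1+iy)=\log\zeta-\frac12\int_0^1\log\Bigl(1+\frac{y^2}{x^2}\Bigr)dx.
\]
It follows that
\[
G(w)=\frac{(1-w)I(w)}{3N(1+w)}\,e^{-N(H(w)+\epsilon w)}
\]
satisfies $|G|\le1$ on both boundary lines. By the Phragm\'en--Lindel\"of principle, $|G|\le1$ in the strip.

Put $\chi=H(\theta)/3$ and suppose that $I(\theta)<e^{\chi N}$. Fix a vertical segment through $\theta$ on which $\Re H\ge2\chi$. Since $|I(\theta+iy)|\le I(\theta)$, we have $|G|\le e^{-\chi N}$ on this segment. Its harmonic measure in the strip $0<\Re w<\theta$, seen from $x\in(0,\theta/2)$, is at least $c_1x$, where $c_1>0$ depends only on $\theta$. Thus $|G(x)|\le e^{-c_1\chi xN}$. On the other hand, $I(x)\ge1$ by Jensen's inequality, so
\[
|G(x)|\ge\frac1{12N}e^{-N(H(x)+\epsilon x)}.
\]
If $x$ and $\epsilon$ are fixed with $H(x)+\epsilon x<c_1\chi x$, this is a contradiction for large $N$.
\end{proof}

\begin{proposition}\label{prop:near}
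There are $t_*>1$ and $\zeta_*<\zeta$ such that, for large $N$, every $1$-separated set $Y$ satisfies $\cN_{t_*}(Y,Y)\le\zeta_*^N|Y|$.
\end{proposition}

\begin{proof}
\emph{Density at a large scale.} By Theorem \ref{thm:Zub}, $2^n\Delta_n\le(\zeta e^{-2\omega})^N$ for some $\omega>0$ and all large $N$. Let $Y_0$ be a $1$-separated subset of the ball of radius $r$ about the origin. Place translates of $Y_0$ at the points of a Poisson process of intensity $v_n^{-1}(r+1)^{-n}$. Keep a point of a translate if no other point of the process lies within distance $r+1$ of it, which happens with probability $1/e$. The kept points are $1$-separated, so
\[
|Y_0|\le e\,2^n\Delta_n(r+1)^n.
\]
Let $G_a(z)=(N/\pi a)^Ne^{-N|z|^2/a}$, a probability density. Splitting $Y$ into shells of width $1$ about any point $x$, we get
\[
v_n\sum_yG_a(x-y)\le e\,2^n\Delta_n\sum_{j\ge0}\Bigl(\frac{(j+2)^2}ae^{1-j^2/a}\Bigr)^N.
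\]
The expression in brackets is summable in $j$, and its maximum tends to $1$ as $a\to\infty$. So we can fix $a_1\ge1$ such that, for large $N$ and all $x$,
\begin{equation}\label{eq:large}
v_n\sum_yG_{a_1}(x-y)\le(\zeta e^{-\omega})^N.
\end{equation}

\emph{Interpolation.} Put $\theta=\min(\frac1{10},\frac\omega{2a_1})$. Take $\chi,\epsilon$ from Lemma \ref{lem:tail}, decreased so that $\chi\le\frac15$ and $\epsilon\le\chi/4$. By Proposition \ref{prop:limit} and rescaling, there is a triple with fixed $d<1$ and $\rho\le(\zeta e^\epsilon)^N$. The function $h=h_M$ is positive definite by \eqref{eq:trace} for $F_YF_X$, which exhibits it as a Gram kernel. So it satisfies the hypotheses of Lemma \ref{lem:tail}. Put
\[
A(a)=\frac{v_n}{|Y|}\sum_{y,y'\in Y}(h*G_a)(y-y'),
\]
with $h*G_0=h$. Lemma \ref{lem:schatten} with $p=2$ gives $A(0)\le C\rho$, and \eqref{eq:large} gives $A(a_1)\le(\zeta e^{-\omega})^N$. By Fourier inversion, $A(a)$ is the Laplace transform of a positive measure, so it is log-convex. Hence
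\begin{equation}\label{eq:A}
A(a)\le C(\zeta e^{\epsilon-2\theta a})^N\qquad(0\le a\le1).
\end{equation}

\emph{A lower bound near distance $1$.} Consider the integral $\int|z|^{-n\theta}h\ge e^{\chi N}$. Since $h\le h(0)$, the region $|z|^2\le\frac12$ contributes at most $\rho\,2^{-N(1-\theta)}/(1-\theta)=o(1)$. The region $|z|^2\ge1-\chi$ contributes at most $e^{\chi N/5}$. Cover the rest by at most $N$ shells
\[
1-a-1/N\le|z|^2\le1-a,\qquad\chi\le a\le\tfrac12.
\]
On such a shell $|z|^{-n\theta}\le Ce^{2\theta aN}$. So one of the shells has $h$-mass at least $e^{(\chi-2\theta a)N}/(CN)$. Fix its parameter $a$.

Put $t_*^2=1+\chi^2/4$, and let $1\le|x|\le t_*$. On a sphere $|z|=r$ in this shell, consider the cap $z\cdot x\ge r^2$. The squared sine of its angular radius is $1-r^2/|x|^2\ge a$, so it has relative measure at least $a^N/(2n)$. On the cap,
\[
|x-z|^2\le|x|^2-r^2\le a+\chi^2/4+1/N,
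\]
and so $v_nG_a(x-z)\ge a^{-N}e^{-\chi N/4}/(CN)$. Therefore
\[
v_n(h*G_a)(x)\ge e^{(3\chi/4-2\theta a)N}/(CN^3).
\]
Comparing with \eqref{eq:A} gives $\cN_{t_*}(Y,Y)\le CN^3(\zeta e^{-\chi/2})^N|Y|$.
\end{proof}

\section{The asymptotic bound}\label{sect:final}

\begin{theorem}\label{thm:main}
There is $c>0$ such that $\tau_n^*\le\kappa_n\le(2e/\pi-c)^{n/2}$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Placing the centers in a hyperplane shows that $\kappa_n\le\kappa_{n+1}$, so we may assume $n=2N$. Take $t_*,\zeta_*$ from Proposition \ref{prop:near}, and fix $\delta_0\in(0,\frac1{200})$ with $\frac{1+\delta_0}{1-\delta_0}\le\sqrt{t_*}$. Fix $k_0$ so large that $b=(201/199)^{1/k_0}$ satisfies $b\le\sqrt{t_*}$ and $b^2\le e^{\delta_0^2/20}$.

Given a packing $P$, let $X_i$ be the set of centers of its balls with radii in $[b^i,b^{i+1})$. Put $\delta_k=(b^k-1)/(b^k+1)$, so that $\delta_{k_0}=\frac1{200}$. We count the contacts between $X_i$ and $X_{i+k}$ for $k\ge0$.

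Suppose first that $\delta_k\le\delta_0$. The union of the two sets is $2b^i$-separated, and tangent balls have centers within $2b^{i+k+1}\le2b^it_*$ of each other. By Proposition \ref{prop:near}, there are at most $\zeta_*^N(|X_i|+|X_{i+k}|)$ contacts.

Suppose next that $\delta_k>\delta_0$ and $k\le k_0$. After dividing by $b^i+b^{i+k}$, the two sets are $(1-\delta_k)$- and $(1+\delta_k)$-separated, and tangent balls have centers within distance $b$. Proposition \ref{prop:two} is needed for only finitely many values $\delta_k$. It gives at most $(\zeta e^{-\delta_0^2/20})^N(|X_i|+|X_{i+k}|)$ contacts.

Finally, if $k>k_0$, the ratio of the radii exceeds $201/199$. Seen from the smaller ball, the larger one has $q>1.005$. By \eqref{eq:qq} and \eqref{eq:KL}, each ball has at most $1.727^N$ such larger neighbors when $N$ is large.

Summing over $i$ and $k$, we obtain
\[
k(P)\le4(k_0+1)\max\bigl(\zeta_*,\zeta e^{-\delta_0^2/20}\bigr)^N+2\cdot1.727^N.
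\]
All three bases are smaller than $\zeta$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Zub} enters only through the first of the three cases. Using \eqref{eq:equal} there, with $t_*$ arbitrarily close to $1$, proves $\kappa_n\le(2e/\pi+o(1))^{n/2}$ without it. It would be interesting to know whether $\kappa_n\le2^{n+o(n)}\Delta_n$.
\end{remark}

\section*{Statement on the use of AI tools}
This paper was written by Claude (Anthropic). None of its proofs relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{AG} O. Alrabiah and V. Guruswami, \emph{Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347.

\bibitem{BR} A. O. Barut and R. R\k{a}czka, \emph{Theory of group representations and applications}, 2nd ed., World Scientific, 1986.

\bibitem{BG} M. Bockhaus and A. Glazyrin, \emph{New upper bounds for average kissing numbers}, arXiv:2610.36675.

\bibitem{Cohn} H. Cohn, \emph{Table of kissing number bounds}, \url{https://hdl.handle.net/1721.1/153312}.

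\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DKO} M. Dostert, A. Kolpakov, and F. M. de Oliveira Filho, \emph{Semidefinite programming bounds for the average kissing number}, Israel J. Math. 247 (2022); arXiv:2003.11832.

\bibitem{GT} I. M. Gelfand and M. L. Tsetlin, \emph{Finite-dimensional representations of the group of unimodular matrices}, Dokl. Akad. Nauk SSSR 71 (1950), 825--828.

\bibitem{Gl} A. Glazyrin, \emph{Contact graphs of ball packings}, J. Combin. Theory Ser. B 145 (2020); arXiv:1707.02526.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission 14 (1978), 1--17.

\bibitem{Kom} S. D. Kominers, preprint, 2026, Theorem 1 and Corollary 4, as reported in \cite[Remark 1.4]{Sal}.

\bibitem{KS} G. Kuperberg and O. Schramm, \emph{Average kissing numbers for non-congruent sphere packings}, Math. Res. Lett. 1 (1994), 339--344.

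\bibitem{Lev} V. I. Levenshtein, \emph{Universal bounds for codes and designs}, Handbook of Coding Theory, Elsevier, 1998, 499--648.

\bibitem{OAI} OpenAI, \emph{Ten advances in mathematics and theoretical computer science}, report, 2026.

\bibitem{Sal} A. Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, arXiv:2610.21263.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Var} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

\bibitem{WY} E. P. Wigner and M. M. Yanase, \emph{Information contents of distributions}, Proc. Nat. Acad. Sci. U.S.A. 49 (1963), 910--918.

\bibitem{Zub} N. Zubrilina, \emph{Beyond Cohn--Elkies}, arXiv:2612.31342.

\end{thebibliography}

\end{document}
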